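\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\ $\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Pluriclosed metrics on twistor spaces\\[2mm]
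and the Paneitz operator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract}\\
By a theorem of Verbitsky, the twistor space of a compact anti-selfdual
4-manifold carries a {\bf pluriclosed} metric only if it is K\"ahler.
We give a short proof which uses neither families of curves nor
currents. The area of the twistor fibers is annihilated by the Paneitz
operator, and one explicit positive $(2,2)$-form shows that this area
is constant. The vertical tangent bundle is then ample by the
Nakai--Moishezon criterion.
\end{quote}

{\small\tableofcontents}

\section{Introduction}

\subsection{Pluriclosed metrics and twistor spaces}

Anti-selfdual Riemannian 4-manifolds are abundant, and each of them
gives a complex threefold, its twistor space. In the compact case,
Hitchin \cite{Hitchin} found just two K\"ahler manifolds among these
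threefolds: $\C P^3$ and the manifold of flags in $\C^3$. This makes
twistor spaces a good test for weaker versions of the equation
$d\omega=0$ on a Hermitian form $\omega$.

A Hermitian form on a threefold is called {\bf balanced} if
$d(\omega^2)=0$, and {\bf pluriclosed}, or {\bf SKT}, if
$dd^c\omega=0$. Balanced forms exist on every twistor space
\cite{Michelsohn}. Verbitsky \cite{Verbitsky} showed that pluriclosed
forms exist only on Hitchin's two examples. Our purpose is to give a
simpler proof of his result.

\begin{theorem}\label{main}
Let $Z$ be the twistor space of a compact anti-selfdual Riemannian
4-manifold. If $Z$ has a pluriclosed Hermitian form, then $Z$ is
projective, and in particular K\"ahler.
\end{theorem}

\begin{pf}
See Corollary \ref{ample}.
\end{pf}

\subsection{Earlier proofs}

The argument of \cite{Verbitsky} takes place on the space of all
deformations of a twistor fiber, singular ones included. By Gromov's
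compactness theorem and the maximum principle, the volume function is
constant on this space, and the space is compact. Campana's
algebraicity theorem \cite{Campana} then makes $Z$ Moishezon. One
concludes using the $dd^c$-lemma, Harvey--Lawson duality, and
Peternell's theorem \cite{Peternell} on positive currents on Moishezon
manifolds. These last three tools can be replaced by Chiose's theorem
\cite{Chiose} that pluriclosed manifolds in Fujiki's class $\mathcal C$
are K\"ahler.

Theorem \ref{main} is also a case of the Fino--Vezzoni conjecture,
which says that a compact manifold with a balanced metric and a
pluriclosed metric is K\"ahler. It was recently proved by Ren and Tang
\cite{RT} for threefolds, and by Chen and Zheng \cite{CZ} and Conti and
Marigliano \cite{CM} in all dimensions. These proofs are much more
general and much longer. They construct positive currents by means of
the Hermitian Monge--Amp\`ere equation, the pluriclosed flow, and a
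variational problem for measurable metrics, respectively.

\subsection{The area of the fibers and the Paneitz operator}

We work only with smooth forms on $Z$. Let $4\pi f(x)$ be the
$\omega$-area of the fiber over a point $x$; this is Verbitsky's volume
function, restricted to the fibers themselves. Spherical harmonics on
the fibers bring $\omega$ to a normal form which depends only on $f$
(Proposition \ref{normal}). The normal form shows that $Pf=0$, where
$P$ is the Paneitz operator.

The main new point is Lemma \ref{positive}, which attaches a positive
$(2,2)$-form to any function on the base. The form is conformally
invariant, so its positivity can be checked on horizontal planes alone.
Integrating it against $\omega$, we find that $f$ is constant.

The normal form then says that the first Chern class of the vertical
tangent bundle is positive on all subvarieties. Three classical
theorems on line bundles finish the proof: Andreotti--Grauert
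vanishing, Riemann--Roch, and the Nakai--Moishezon criterion.

Several ingredients come from earlier work. The relation between $P$
and the cohomology of $Z$ is due to Eastwood and Singer \cite{ES}, who
used the Penrose transform; Section \ref{sec-normal} is an elementary
version of the part we need. Bochner arguments for $\ker P=\R$ under
curvature assumptions appear in \cite{ES,Gursky}. For the form $\rho$
below, see \cite{Gauduchon,Reznikov,FP}. The $dd^c$ of the standard
Hermitian form on $Z$ was computed in \cite{DLM}, and used as an
obstruction to special metrics in \cite{FGV}. Producing sections on $Z$
from a vanishing theorem and Riemann--Roch goes back to
\cite{Hitchin,Poon}. Integrating the powers of a taming form over
subvarieties is a standard device, also used in \cite{RT}.

\section{Differential forms on a twistor space}

\subsection{Definitions and linear algebra}

\begin{definition}
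Let $(M,g)$ be a compact, connected, oriented Riemannian 4-manifold.
Its {\bf twistor space} $Z$ is the bundle whose fiber $Z_x$ consists of
the orthogonal complex structures $J$ on $T_xM$ compatible with the
orientation. This fiber is the unit sphere $\{\sum x_iI_i\}$, where
$I_1,I_2,I_3=I_1I_2$ is a quaternionic triple. The Levi-Civita
connection splits $TZ=V\oplus\cH$ into {\bf vertical} and
{\bf horizontal} parts. At the point $J$, the almost complex structure
of $Z$ acts as $J$ on $\cH=T_xM$, and as $A\mapsto JA$ on $V$.
\end{definition}

This structure depends only on the conformal class of $g$. It is
integrable when $M$ is {\bf anti-selfdual}, that is, when the Weyl
tensor $W$ has $W^+=0$ \cite{AHS}. We assume this throughout.

The involution $\tau:J\mapsto -J$ is antiholomorphic and preserves the
splitting. We call a form or a function on $Z$ {\bf even} or {\bf odd}
when $\tau^*$ multiplies it by $1$ or $-1$. Tensors on $M$ are lifted
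to $Z$ without change of notation. We write
$d^c=\ii(\bar\partial-\partial)$ and $\Delta=\tr\nabla^2$. The volume
form of $M$ is $\Vol$, the scalar curvature is $s$, and
$S=\frac12(\Ric-\frac s6g)$ is the Schouten tensor, so $\tr S=s/6$.

Let $v$ be the area form of the unit spheres $Z_x$, extended by zero on
$\cH$. For $I\in Z_x$ and a symmetric 2-tensor $B$, put
\[
h_I=g(I\cdot,\cdot),\qquad \hat B_I=B(I\cdot,\cdot)-B(\cdot,I\cdot).
\]
Taking $I=J$ at the point $J$, we get horizontal forms $h$ and $\hat B$
on $Z$. The forms $v$, $h$, $\hat B$ are odd and of type $(1,1)$, and
$h^2=2\Vol$. The horizontal real $(1,1)$-forms at a point are
$\R h\oplus\Lambda^-_x$, and
\begin{equation}\label{split}
\hat B=\tfrac12(\tr B)\,h+\hat B_0,\qquad \hat B_0\in\Lambda^-_x,
\end{equation}
where $B_0$ is the trace-free part of $B$.

Write $B=B'+B''$ for the decomposition into $J$-invariant and
$J$-anti-invariant parts. Diagonalizing $B'$ and polarizing, we obtain
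\begin{equation}\label{wedge}
\hat B\wedge\hat C=\bigl(\tr B\tr C-2\langle B',C\rangle\bigr)\Vol .
\end{equation}
For a unit vector $X$, the vectors $X,I_1X,I_2X,I_3X$ are orthonormal.
Hence the mean of $B(J\cdot,J\cdot)$ over $Z_x$ is
$\frac13((\tr B)g-B)$, and
\begin{equation}\label{mean}
\text{the mean of $\hat B\wedge\hat C$ over $Z_x$ is }\
\tfrac23\bigl(\tr B\tr C-\langle B,C\rangle\bigr)\Vol .
\end{equation}

\subsection{The structure equations}

Locally on $Z$, complete the tautological structure $J$ to a
quaternionic triple $J,K,L=JK$. The lifted Levi-Civita connection
defines 1-forms $p,q,r$ by
\begin{equation}\label{conn}
\nabla J=pK+qL,\qquad \nabla K=-pJ+rL,\qquad \nabla L=-qJ-rK.
\end{equation}
Then $v=p\wedge q$. The form $\zeta=p+\ii q$ has type $(1,0)$ and
kernel $\cH$, and $\sigma=h_K+\ii h_L$ has type $(2,0)$. Every 2-form
on $Z$ is the sum of a vertical part (a multiple of $v$), a mixed part,
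and a horizontal part.

\begin{claim}\label{basic}
\leavevmode
\begin{description}
\item[(i)] The form $\rho:=v+\hat S$ is the curvature form of a
Hermitian holomorphic structure on the line bundle $V$. In particular,
$d\rho=0$ and $[\rho]=2\pi c_1(V)$.
\item[(ii)] One has $dh=p\wedge h_K+q\wedge h_L$,
$d^ch=p\wedge h_L-q\wedge h_K$, and
\[ dd^ch=2v\wedge h-\tfrac s3\Vol. \]
\item[(iii)] For a function $u$ on $M$, the form $dd^cu$ has no
vertical part, and its horizontal part is $\widehat{\nabla^2u}$.
\item[(iv)] Any complex 2-plane in $TZ$ transversal to $V$ is the
horizontal space of some metric conformal to $g$.
\end{description}
\end{claim}

\begin{pf}
Let $X\wedge Y$ denote the endomorphism $g(Y,\cdot)X-g(X,\cdot)Y$. Its
selfdual part is $-\frac12\sum_{I=J,K,L}h_I(X,Y)I$, and its
anti-selfdual part commutes with $J,K,L$. Therefore
\begin{equation}\label{bracket}
[X\wedge Y,J]=h_K(X,Y)L-h_L(X,Y)K,
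\end{equation}
and the same holds after cyclic permutations of $J,K,L$. The curvature
of $g$ is $R(X,Y)=W(X,Y)+SX\wedge Y+X\wedge SY$, and $W(X,Y)$ is
anti-selfdual. Thus $[R,J]=\hat S_KL-\hat S_LK$, and cyclically.
Differentiating \eqref{conn}, we get
\begin{equation}\label{struct}
dp=r\wedge q-\hat S_L,\qquad dq=p\wedge r+\hat S_K,\qquad
dr=-v-\hat S.
\end{equation}

(i) The bundle $V$ is spanned by $K,L$ and has a unitary connection
with connection form $\ii r$. Its curvature form $-dr=\rho$ is of type
$(1,1)$, so this connection defines a holomorphic structure.

(ii) Since $\nabla$ is torsion-free, the differentials of $h,h_K,h_L$
are given by \eqref{conn}. In particular,
$dh=\operatorname{Re}(\bar\zeta\wedge\sigma)$, whence
$d^ch=\operatorname{Im}(\bar\zeta\wedge\sigma)$. Differentiating once
more, we find from \eqref{struct} that
$dd^ch=2v\wedge h-\hat S_K\wedge h_K-\hat S_L\wedge h_L$. By
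\eqref{split}, each of the last two products equals $\frac s6\Vol$.

(iii) Differentiate $d^cu=g(J\nabla u,\cdot)$. This form vanishes on
the fibers, and $\nabla J$ vanishes on $\cH$.

(iv) The connection of $e^{2w}g$ is $\nabla_X+dw(X)+X\wedge\nabla w$.
By \eqref{bracket}, its horizontal space is the kernel of
$\zeta+\ii\sigma(\cdot,\nabla w)$. At a given point,
$\sigma(\cdot,\nabla w)$ can be any horizontal $(1,0)$-form.
\end{pf}

\section{The area of the twistor fibers}

\subsection{A normal form for pluriclosed forms}\label{sec-normal}

The Laplacian $\Delta_V$ of the sphere $Z_x$ acts as $-l(l+1)$ on
spherical harmonics of degree $l$, which have the parity of $l$. Hence
$\Delta_V$ is invertible on functions of mean zero, and $\Delta_V+2$ is
invertible on even functions. The inverses commute with rotations, so
they can be applied fiberwise to smooth functions on $Z$, including
functions with values in a bundle lifted from $M$.

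\begin{proposition}\label{normal}
Let $\omega$ be an odd real $(1,1)$-form on $Z$ with $dd^c\omega=0$,
and let $f(x):=\frac1{4\pi}\int_{Z_x}\omega$. Then there is a real
1-form $\gamma$ such that
\begin{equation}\label{nf}
\omega=f\rho+\hat B+(d\gamma)^{1,1},\qquad\text{where }
B=\tfrac12\nabla^2f-\tfrac14(\Delta f)g.
\end{equation}
\end{proposition}

\begin{pf}
Forms $(d\gamma)^{1,1}=\partial\gamma^{0,1}+\bar\partial\gamma^{1,0}$
are $dd^c$-closed. We subtract two odd forms of this kind from
$\omega-f\rho$, and then identify the remainder.

\smallskip
{\bf Step 1: the vertical part.} The vertical part of $\omega-f\rho$ is
$v$ times an even function with mean zero on each fiber. Write this
function as $\Delta_V\psi$ with $\psi$ even. Subtracting $dd^c\psi$
removes the vertical part.

\smallskip
{\bf Step 2: the mixed part.} For a function $Y$ on $Z$ with values in
$TM$, put $m(Y)=p\wedge(KY)^\flat+q\wedge(LY)^\flat=-\iota_Ydh$. The
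$(1,1)$-part of a mixed form $p\wedge A_1^\flat+q\wedge A_2^\flat$ is
$m\bigl(-\frac12(KA_1+LA_2)\bigr)$. So the mixed part we have to remove
is $m(Y)$ for a unique $Y$, and $Y$ is even because $dh$ is odd.

Let $U$ be another even function with values in $TM$, and let
$\partial_p,\partial_q$ be the vertical vectors dual to $p,q$. The odd
form $d(JU)^\flat$ has no vertical part. Its mixed part has
$A_1=KU+J\partial_pU$ and $A_2=LU+J\partial_qU$. The $(1,1)$-part of
the latter is therefore
\[
m\bigl(\tfrac12(2+D)U\bigr),\qquad\text{where }
D:=L\partial_p-K\partial_q .
\]
On a fixed fiber, $D=\sum I_i\xi_i$, where $\xi_i$ is the infinitesimal
rotation about the axis $I_i$. (The sum is independent of the triple,
and at a given point we may use $J,K,L$.) We have
$\sum\xi_i^2=\Delta_V$ and $[\xi_1,\xi_2]=-\xi_3$, cyclically. This
gives $D^2=-\Delta_V-D$, that is,
\[
(2+D)(1-D)=\Delta_V+2 .
\]
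Since $D$ preserves parity, $U:=2(1-D)(\Delta_V+2)^{-1}Y$ is even.
Subtracting $(d(JU)^\flat)^{1,1}$ removes the mixed part.

\smallskip
{\bf Step 3: the horizontal part.} The remainder is an odd horizontal
form $\phi h+b$, where $\phi$ is an even function and $b$ is an odd
function with values in $\Lambda^-$. It satisfies
\[
dd^c(\phi h)+dd^cb+dd^cf\wedge\rho=0.
\]
We collect the terms containing $v=p\wedge q$. By Claim \ref{basic}
(ii), those in $d\phi\wedge d^ch-d^c\phi\wedge dh$ cancel, so the first
summand contributes $(\Delta_V+2)\phi\cdot h$. Expanding $b$ in a frame
of $\Lambda^-$ lifted from $M$, we see that the second contributes
$\Delta_Vb$. The third contributes $\widehat{\nabla^2f}$. By
\eqref{split},
\[
(\Delta_V+2)\phi=-\tfrac12\Delta f,\qquad
\Delta_Vb=-\widehat{(\nabla^2f)}_0 .
\]
The right-hand sides are, respectively, constant and linear in $J$. The
unique solutions of the required parity are $\phi=-\frac14\Delta f$ and
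$b=\frac12\widehat{(\nabla^2f)}_0$. Thus $\phi h+b=\hat B$.
\end{pf}

\begin{definition}
The {\bf Paneitz operator} of $(M,g)$ is
\[
Pu:=\dv\bigl(\nabla\Delta u+2\Ric(\nabla u)-\tfrac23s\nabla u\bigr).
\]
It is formally self-adjoint, and the 4-form $(Pu)\Vol$ depends only on
$u$ and the conformal class of $g$ \cite{Paneitz}.
\end{definition}

\begin{corollary}\label{paneitz}
In the situation of Proposition \ref{normal}, $Pf=0$.
\end{corollary}

\begin{pf}
Let $u$ be a function on $M$. The $(2,2)$-form
$dd^cu\wedge\rho=dd^c(u\rho)$ has zero integral against both $\omega$
and $(d\gamma)^{1,1}$. Put $C:=2fS+B$. From \eqref{nf} and Claim
\ref{basic} (iii) we get
\[
0=\int_Z dd^cu\wedge(v+\hat S)\wedge(fv+f\hat S+\hat B)
 =\int_Z v\wedge\widehat{\nabla^2u}\wedge\hat C .
\]
By \eqref{mean} and integration by parts,
$\int_M\langle du,\,\dv C-d\tr C\rangle\Vol=0$. The identities
$\dv S=d\tr S$ and $\dv\nabla^2f=d\Delta f+\Ric(\nabla f)$ give
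\[
\dv C-d\tr C=\tfrac34\bigl(d\Delta f+2\Ric(\nabla f)-\tfrac23s\,df\bigr).
\]
Hence $\int_Mu\,Pf\Vol=0$ for all $u$.
\end{pf}

\subsection{A conformally invariant positive form}

\begin{lemma}\label{positive}
For a real function $u$ on $M$, consider the $(2,2)$-form
\[
\Theta_u:=dd^c\bigl(2|du|^2h-du\wedge d^cu\bigr)
 -\bigl(\tfrac12P(u^2)-uPu\bigr)\Vol .
\]
Then $\Theta_u$ is non-negative on every complex 2-plane in $TZ$. It
vanishes on all these planes only if $u$ is constant.
\end{lemma}

\begin{pf}
We first restrict $\Theta_u$ to $\cH$. The forms $dh$ and $d^ch$ vanish
on $\cH$, and $dd^c(du\wedge d^cu)=-(dd^cu)^2$. So Claim \ref{basic}
and \eqref{wedge} give
\begin{align*}
dd^c(2|du|^2h)\big|_\cH
 &=\bigl(2\Delta|du|^2-\tfrac23s|du|^2\bigr)\Vol,\\
-dd^c(du\wedge d^cu)\big|_\cH
 &=\bigl((\Delta u)^2-2|(\nabla^2u)'|^2\bigr)\Vol .
\end{align*}
On the other hand, by the Leibniz rule and Bochner's formula,
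\begin{align*}
\tfrac12P(u^2)-uPu
 &=\Delta|du|^2+(\Delta u)^2+2\langle du,d\Delta u\rangle
   +2\Ric(\nabla u,\nabla u)-\tfrac23s|du|^2\\
 &=2\Delta|du|^2+(\Delta u)^2-2|\nabla^2u|^2-\tfrac23s|du|^2 .
\end{align*}
Subtracting, we obtain
\begin{equation}\label{square}
\Theta_u\big|_\cH=2\,|(\nabla^2u)''|^2\Vol\geq0 .
\end{equation}

The form $\Theta_u$ depends only on the conformal class of $g$, because
$|du|^2h$ and $P(\cdot)\Vol$ do. Therefore \eqref{square} holds for
every metric in this class. By Claim \ref{basic} (iv), $\Theta_u$ is
non-negative on all planes transversal to $V$, and by continuity on all
planes.

Suppose that $\Theta_u$ vanishes on all planes. By \eqref{square}, the
Hessians of $u$ with respect to $g$ and $e^{2u}g$ are both
$J$-invariant. They differ by $2\,du\otimes du-|du|^2g$, so
$du\otimes du$ is $J$-invariant. Its rank is then even and at most one,
which forces $du=0$.
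\end{pf}

\begin{proposition}\label{taming}
Suppose that $Z$ has a pluriclosed Hermitian form. Then
$\int_Y\rho^k>0$ for every irreducible subvariety $Y\subset Z$ of
dimension $k=1,2,3$.
\end{proposition}

\begin{pf}
If $\omega$ is a pluriclosed Hermitian form, so is
$\omega-\tau^*\omega$, since $\tau$ is antiholomorphic. Thus we may
assume that $\omega$ is odd. The function $f$ of Proposition
\ref{normal} is positive, and $Pf=0$ by Corollary \ref{paneitz}.
Stokes' formula and the self-adjointness of $P$ give
\[
\int_Z\omega\wedge\Theta_f
 =-4\pi\int_Mf\bigl(\tfrac12P(f^2)-fPf\bigr)\Vol=0 .
\]
In any $\omega$-unitary frame, $\omega\wedge\Theta_f$ is the sum of the
values of $\Theta_f$ on the three coordinate planes. By Lemma
\ref{positive}, all these values vanish, and $f$ is constant.

Now $B=0$ in \eqref{nf}, so the closed form $\Omega:=f\rho+d\gamma$
equals $\omega+\kappa+\bar\kappa$, with $\kappa$ of type $(2,0)$. For
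$k=1,2,3$, the $(k,k)$-part of $\Omega^k$ is
\[
\omega,\qquad \omega^2+2\kappa\wedge\bar\kappa,\qquad
\omega^3+6\,\omega\wedge\kappa\wedge\bar\kappa .
\]
Each is strictly positive on complex $k$-planes. Hence
$f^k\int_Y\rho^k=\int_Y\Omega^k>0$.
\end{pf}

\section{Ampleness of the vertical tangent bundle}

We use two classical theorems. In both, $E$ is a holomorphic line
bundle on a compact connected complex $n$-manifold $X$.

\begin{theorem}[Andreotti--Grauert]\label{AG}
Suppose that $E$ has a Hermitian metric whose curvature form has at
least $n-1$ positive eigenvalues at every point. Then $H^i(X,E^k)=0$
for all $i\geq2$ and all sufficiently large $k$.
\end{theorem}

\begin{pf}
See \cite{AG} or \cite[Chapter VII, \S5]{Demailly}.
\end{pf}

\begin{theorem}[Nakai--Moishezon]\label{NM}
Suppose that $\dim H^0(X,E^k)\geq ck^n$ for some $c>0$ and all large
$k$. Suppose also that $\int_Yc_1(E)^{\dim Y}>0$ for every irreducible
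subvariety $Y\subset X$ of positive dimension. Then $E$ is ample.
\end{theorem}

\begin{pf}
The first assumption makes $X$ Moishezon \cite[\S2.2]{MM}. On such
manifolds this is the criterion of \cite{Moishezon}; see also
\cite[Theorem 3.11]{Kollar}, where it is stated for proper algebraic
spaces.
\end{pf}

\begin{claim}\label{scalar}
If $Z$ has a pluriclosed Hermitian form $\omega$, then $g$ is conformal
to a metric with $s>0$. For this metric, $\rho$ has at least two
positive eigenvalues at every point.
\end{claim}

\begin{pf}
Let $u>0$ be the first eigenfunction of $-6\Delta+s$, with eigenvalue
$\lambda$. The metric $u^2g$ has scalar curvature $\lambda u^{-2}$. We
may therefore assume that either $s>0$ everywhere or $s\leq0$
everywhere. In the second case, Claim \ref{basic} (ii) shows that
$\omega\wedge dd^ch$ is a positive volume form. This is impossible,
because its integral is zero. So $s>0$. The form $\rho=v+\hat S$ has no
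mixed part, is positive on $V$, and has positive trace on $\cH$ by
\eqref{split}. Hence it has two positive eigenvalues.
\end{pf}

\begin{corollary}\label{ample}
If $Z$ has a pluriclosed Hermitian form, then the line bundle $V$ is
ample. In particular, $Z$ is projective and K\"ahler.
\end{corollary}

\begin{pf}
Choose $g$ as in Claim \ref{scalar}. By Theorem \ref{AG} and the
Riemann--Roch formula, for large $k$ we have
\[
\dim H^0(Z,V^k)\geq\chi(Z,V^k)=\frac{k^3}{6}\int_Zc_1(V)^3+O(k^2).
\]
By Proposition \ref{taming}, the powers of $c_1(V)=[\rho]/2\pi$ have
positive integrals over $Z$ and over all its curves and surfaces. Both
assumptions of Theorem \ref{NM} are therefore satisfied.
\end{pf}

This proves Theorem \ref{main}. By Hitchin's classification
\cite{Hitchin}, $Z$ is then $\C P^3$ or the flag manifold.

{\small
\begin{thebibliography}{DLM}

\bibitem[AG]{AG} A. Andreotti, H. Grauert,
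{\em Th\'eor\`emes de finitude pour la cohomologie des espaces
complexes}, Bull. Soc. Math. France 90 (1962), 193--259.

\bibitem[AHS]{AHS} M. F. Atiyah, N. J. Hitchin, I. M. Singer,
{\em Self-duality in four-dimensional Riemannian geometry},
Proc. Roy. Soc. London A 362 (1978), 425--461.

\bibitem[Ca]{Campana} F. Campana,
{\em On twistor spaces of the class $\mathcal C$},
J. Differential Geom. 33 (1991), 541--549.

\bibitem[CZ]{CZ} S. Chen, F. Zheng,
{\em Fino--Vezzoni conjecture in arbitrary dimension},
arXiv:2612.25977.

\bibitem[Ch]{Chiose} I. Chiose,
{\em Obstructions to the existence of K\"ahler structures on compact
complex manifolds}, Proc. Amer. Math. Soc. 142 (2014), 3561--3568.

\bibitem[CM]{CM} D. Conti, L. Marigliano,
{\em Pluriclosed and balanced metrics on compact complex manifolds},
arXiv:2612.39756.

\bibitem[D]{Demailly} J.-P. Demailly,
{\em Complex analytic and differential geometry}, online book.

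\bibitem[DLM]{DLM} G. Deschamps, N. Le Du, C. Mourougane,
{\em Hessian of the natural Hermitian form on twistor spaces},
Bull. Soc. Math. France 145 (2017), 1--27.

\bibitem[ES]{ES} M. G. Eastwood, M. A. Singer,
{\em The Fr\"ohlicher spectral sequence on a twistor space},
J. Differential Geom. 38 (1993), 653--669.

\bibitem[FP]{FP} J. Fine, D. Panov,
{\em Symplectic Calabi--Yau manifolds, minimal surfaces and the
hyperbolic geometry of the conifold},
J. Differential Geom. 82 (2009), 155--205.

\bibitem[FGV]{FGV} A. Fino, G. Grantcharov, L. Vezzoni,
{\em Astheno-K\"ahler and balanced structures on fibrations},
arXiv:1608.06743.

\bibitem[Ga]{Gauduchon} P. Gauduchon,
{\em Structures de Weyl et th\'eor\`emes d'annulation sur une
vari\'et\'e conforme autoduale},
Ann. Scuola Norm. Sup. Pisa 18 (1991), 563--629.

\bibitem[Gu]{Gursky} M. J. Gursky,
{\em The principal eigenvalue of a conformally invariant differential
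operator, with an application to semilinear elliptic PDE},
Comm. Math. Phys. 207 (1999), 131--143.

\bibitem[H]{Hitchin} N. J. Hitchin,
{\em K\"ahlerian twistor spaces},
Proc. London Math. Soc. 43 (1981), 133--150.

\bibitem[K]{Kollar} J. Koll\'ar,
{\em Projectivity of complete moduli},
J. Differential Geom. 32 (1990), 235--268.

\bibitem[MM]{MM} X. Ma, G. Marinescu,
{\em Holomorphic Morse inequalities and Bergman kernels},
Progr. Math. 254, Birkh\"auser, 2007.

\bibitem[Mi]{Michelsohn} M. L. Michelsohn,
{\em On the existence of special metrics in complex geometry},
Acta Math. 149 (1982), 261--295.

\bibitem[Mo]{Moishezon} B. G. Moishezon,
{\em On $n$-dimensional compact varieties with $n$ algebraically
independent meromorphic functions, I--III},
Amer. Math. Soc. Transl. (2) 63 (1967), 51--177.

\bibitem[Pa]{Paneitz} S. M. Paneitz,
{\em A quartic conformally covariant differential operator for
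arbitrary pseudo-Riemannian manifolds (summary)},
SIGMA 4 (2008), 036.

\bibitem[Pe]{Peternell} Th. Peternell,
{\em Algebraicity criteria for compact complex manifolds},
Math. Ann. 275 (1986), 653--672.

\bibitem[Po]{Poon} Y. S. Poon,
{\em Compact self-dual manifolds with positive scalar curvature},
J. Differential Geom. 24 (1986), 97--132.

\bibitem[RT]{RT} G. Ren, K. Tang,
{\em A K\"ahler criterion for compact pluriclosed threefolds},
arXiv:2612.20003.

\bibitem[R]{Reznikov} A. G. Reznikov,
{\em Symplectic twistor spaces},
Ann. Global Anal. Geom. 11 (1993), 109--118.

\bibitem[V]{Verbitsky} M. Verbitsky,
{\em Rational curves and special metrics on twistor spaces},
Geom. Topol. 18 (2014), 897--909; arXiv:1210.6725.

\end{thebibliography}
}

\end{document}
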